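\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\title{Tight bounds for forcing $k$-repetitions\\ in weighted degree sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\maketitle

\begin{abstract}
In any nontrivial graph two vertices share a degree. Caro, Shapira and Yuster proved that a bounded number of vertex deletions always produces $k$ vertices sharing a degree, even when the edges carry weights in $\{0,\ldots,r\}$. For fixed $r$, their upper bound on the required number $C(k,r)$ of deletions is $k^{(1+o(1))k}$, while the known lower bounds are polynomial in $k$. We close this gap for every $r\ge 2$ by proving that $C(k,r)=\Theta_r(r^k)$. For unweighted graphs we raise the lower bound to $k^{5/2-o(1)}$.

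The upper bound rests on a structure theorem: if degrees are expensive to equate, then the graph contains a large copy of one of two explicit triangular patterns.
\end{abstract}

\section{Introduction}

In this paper a {\em weighted graph} is a finite complete graph whose edges have weights $w(u,v)\in\{0,\ldots,r\}$. Equivalently, it is a multigraph with multiplicities at most $r$, and $r=1$ is the case of simple graphs. We put $w(v,v)=0$, $w(u,S)=\sum_{v\in S}w(u,v)$ and $\deg(u)=w(u,V(G))$.

The {\em repetition number} of a graph \cite{CW} is the largest number of vertices with a common degree. It can equal $2$ in arbitrarily large graphs, and Caro, Shapira and Yuster \cite{CSY} asked how many vertices have to be deleted to raise it to $k$. They defined $C(k,r)$ as the least $C$ such that every $n$-vertex weighted graph has an induced subgraph on at least $n-C$ vertices with repetition number at least $\min\{k,n-C\}$. Their main theorem is that $C(k,r)$ is finite. The proof combines Ramsey's theorem with a zero-sum theorem for vectors, and gives $C(k,r)\le k^{(1+o(1))k}$ for fixed $r$.

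They also proved that $C(k):=C(k,1)=\Omega(k\log k)$, and asked for the gap to be closed. A construction of Caro and Yuster \cite{CY} implies $C(k)=\Omega(k^{3/2}/\sqrt{\log k})$, and we know of no better published lower bound for any fixed $r$. Liu and Zeng \cite{LZ1} proved that $C(3)=3$. For the variant in which the repeated degree has to be the maximum degree, see \cite{GP,LZ2}.

Our main result determines the order of magnitude of $C(k,r)$ for every $r\ge2$.

\begin{theorem}\label{t:1}
For every $r\ge 2$ there is a constant $c(r)$ such that for all $k\ge 3$,
$$r^{k-3}\le C(k,r)\le c(r)\,r^k\;.$$
\end{theorem}

Thus exponentially many deletions are needed as soon as double edges are allowed. Simple graphs behave differently, since $C(k)$ is subexponential (see the end of Section \ref{s:t1}). We do not determine the order of $C(k)$, but a variant of our construction shows that it is more than quadratic.

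\begin{theorem}\label{t:2}
$C(k)=\Omega(k^{5/2}/\log^{3/2}k)$.
\end{theorem}

A {\em $k$-solution} in $G$ is a pair $(K,S)$ of disjoint vertex sets such that $|K|=k$ and the vertices of $K$ have equal degrees in $G-S$. Its {\em size} is $|S|$. The lower bound in Theorem \ref{t:1} comes from vertices whose weights to a list of other vertices read $(r,\ldots,r,0,1,\ldots,1)$. Our main tool says that this pattern and its complement are the only obstacles to a small solution. Call the two triples $(1,0,r)$ and $(r-1,r,0)$ {\em steep}, and put
$$\ell=\lceil\log_2k\rceil,\qquad M=M_k=2^{\ell^{15}},\qquad Q=Q_k=2^{\ell^{16}}\;.$$

\begin{theorem}\label{t:3}
Fix $r\ge2$ and let $k$ be sufficiently large. Let $W$ be a set of $M$ vertices of a weighted graph whose degrees differ by at most $3rM$. Then one of the following holds.
\begin{enumerate}
\item[(i)] For every set $Z$ of at most $2^k$ vertices there is a $k$-solution $(K,S)$ with $K\subseteq W$, $|S|\le r^{k-1}$ and $|S\cap Z|\le Q^{10}$.
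\item[(ii)] There are a set $B\subseteq W$ with $|B|\ge(1-1/k)M$, distinct vertices $u_1,\ldots,u_{k^2}\in W\setminus B$ and a steep triple $(\gamma,\beta,\alpha)$ with the following property. For every $K_0\subseteq B$ with $|K_0|\le k$ and every $t$, at least $k^k$ vertices outside $W$ have weight $\gamma$ to each vertex of $K_0\cup\{u_1,\ldots,u_{t-1}\}$, weight $\beta$ to $u_t$, and weight $\alpha$ to each $u_s$ with $s>t$.
\end{enumerate}
\end{theorem}

Since $B$ is nearly all of $W$, we can first solve a much smaller instance inside $B$ and then extend it along $u_1,u_2,\ldots$, at a factor of $r$ per vertex. This is why only a constant factor is lost in Theorem \ref{t:1}.

We prove Theorem \ref{t:3} in Section \ref{s:t3} and deduce the upper bound of Theorem \ref{t:1} in Section \ref{s:t1}. Both lower bounds are proved in Section \ref{s:lower}, which can be read independently.

\section{Proof of Theorem \ref{t:3}}\label{s:t3}

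Throughout this section $W$ is as in Theorem \ref{t:3} and {\em we assume that (i) fails}. In particular,
\begin{equation}\label{e:hard}
\text{there is no $k$-solution $(K,S)$ with $K\subseteq W$ and $|S|\le Q^{10}$.}
\end{equation}
Implicit constants may depend on $r$. We use the parameters
$$h=\ell^2,\qquad \eps=2^{-\ell^3},\qquad N=2^{\ell^4},\qquad H=\ell^7,\qquad T=Q^3\;.$$
The vertices of $W$ are called {\em rows} and all other vertices are called {\em columns}. Let $A$ be the matrix of weights between rows and columns, and write $a_i(v)=w(i,v)$. A column is {\em constant} on a set of rows if it has the same weight to all of them. The {\em spread} of a function is its maximum minus its minimum. Both the degrees of the rows and the row sums of $A$ have spread at most $Q$.

Let $\delta(i,i')$ be the number of columns on which rows $i$ and $i'$ differ. More generally, for a measure $\mu$ on the columns, let $\delta_\mu(i,i')$ be the measure of this set. Diameters refer to $\delta$ unless stated otherwise. We first show that few rows can be at comparable distances from each other. This arranges the rows in a hierarchy of clusters. We then show that the hierarchy has a single large branch, along which the weights follow a steep pattern.

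\subsection{Rank and rounding}

The first lemma takes care of the edges between the rows themselves, and replaces the use of Ramsey's theorem in \cite{CSY}. Its proof is modelled on the minimax construction of graph selectors in symplectic geometry (see \cite{PPS}).

\begin{lemma}\label{l:inside}
Let $s=(12rm)^2$. Every weighted graph with $n>s(rs+4)$ vertices has an induced subgraph with $m$ vertices of the same degree.
\end{lemma}
\begin{proof}
Let $P$ be the symmetric $n\times n$ matrix of weights. Let $\psi$ increase from $0$ to $1$ with $\psi'(x)=\max\{0,1-|x|\}$. For $z\in\mathbb R^n$ and $c\in\mathbb R$ put
$$\Phi_c(z)=\tfrac12z^{\top}Pz-\sum_i\psi((Pz)_i-c),\qquad \zeta_i=\psi'((Pz)_i-c)\in[0,1]\;.$$
Then $\nabla\Phi_c=P(z-\zeta)$ and $\partial\Phi_c/\partial c=\sum_i\zeta_i$. Let $E_-$ be the span of the eigenvectors of $P$ with negative eigenvalues, and let $E_+$ be its orthogonal complement. For large $b$ we have $\Phi_{-b}\le-n$ on $E_-$ and $\Phi_b\ge0$ on $E_+$. This is immediate when $\|Pz\|\le b-1$. Otherwise it follows from the inequality $|z^{\top}Pz|\ge\|Pz\|^2/\|P\|$, valid on both subspaces.

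Let $c(t)=-b+t/n$ for $0\le t\le t_1=2bn$, and consider the equation $\dot z=-\nabla\Phi_{c(t)}(z)$. Since $\zeta$ is bounded and Lipschitz, $z(t_1)-e^{-t_1P}z(0)$ is a bounded continuous function of $z(0)$. By Brouwer's fixed point theorem, applied in $E_-$, some solution has $z(0)\in E_-$ and $z(t_1)\in E_+$. Along this solution,
$$n\le\int_0^{t_1}\Big(\frac1n\sum_i\zeta_i-\|P(z-\zeta)\|^2\Big)\,dt\;.$$
Whenever the integrand is positive, we have $\zeta\ne0$ and $\|P(z-\zeta)\|<1$, and hence $|(P\zeta)_i-c|\le2$ on the support of $\zeta$. If $\sum\zeta_i\le s$ at all these times, then $-2\le c\le rs+2$ at all these times, and the integral is at most $s(rs+4)<n$. So $\sum\zeta_i>s$ at one of them. Scaling down, we obtain $\zeta\in[0,1]^n$ with sum $s$ such that $P\zeta$ has spread at most $4$ on the support of $\zeta$.

Keep each vertex $i$ independently with probability $\zeta_i$. Given that $i$ is kept, its new degree has mean $(P\zeta)_i$ and variance at most $r^2s$. By Chebyshev's inequality, in some outcome at least $3s/4$ kept vertices have degrees within $2r\sqrt s$ of their means. These degrees take at most $9r\sqrt s$ values, so one value occurs $m$ times.
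\end{proof}

Next we rule out fractional solutions, by a standard rounding argument (compare \cite{BF}).

\begin{lemma}\label{l:round}
There is no vector $z$, indexed by the columns, with entries in $[0,1]$ and sum at most $Q^2$, such that $\deg(i)-(Az)_i$ takes the same value on $k^3$ rows.
\end{lemma}
\begin{proof}
Suppose there is one, and put $j=k^3$. Passing to a vertex of the polytope obtained by fixing $\sum z_v$ and the $j$ relevant entries of $Az$, we may assume that at most $j+1$ entries of $z$ are fractional. Delete each column $v$ independently with probability $z_v$. The degrees of the $j$ rows have a common mean and variance at most $r^2j/2$. In some outcome half of them are within $2r\sqrt j$ of this mean, and then $k$ of them are equal. This contradicts (\ref{e:hard}).
\end{proof}

We use Olson's theorem \cite{Ol}: for a prime $p$, any sequence of more than $\rho(p-1)$ vectors in $\mathbb F_p^\rho$ has a nonempty subsequence with sum zero. The use of such results to control degrees goes back to \cite{AFK}.

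\begin{lemma}\label{l:rank}
Let $m\ge k$. Any $m^5$ rows include a set $U$ of $m$ rows with the following property. For every $U'\subseteq U$ and every set $X$ of at most $T^2$ columns, the submatrix of $A$ formed by the rows in $U'$ and the columns outside $X$ has rank greater than $(|U'|/k-2)/r$.
\end{lemma}
\begin{proof}
Lemma \ref{l:inside} gives sets $U\subseteq Y$ among the given rows such that $|U|=m$ and $w(i,Y)$ is the same for all $i\in U$. Let $R$ be the set of columns outside $X$, let $\rho$ be the rank in question, and take a prime $p\in[Q^7,2Q^7]$. The spread of $w(i,R)$ is at most $Q+rT^2\le p$.

Modulo $p$ the submatrix has rank at most $\rho$. Removing zero-sum subsequences of its columns as long as possible, we find $S\subseteq R$ with $|S|\le\rho p$ such that $p$ divides $w(i,R\setminus S)$ for all $i\in U'$. These numbers have spread at most $p+r\rho p$. So after deleting $S\cup X\cup(W\setminus Y)$, a set of size less than $Q^{10}$, the degrees on $U'$ take at most $r\rho+2$ values. By (\ref{e:hard}), $|U'|<k(r\rho+2)$.
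\end{proof}

\begin{corollary}\label{c:diam}
Every set of at least $N$ rows has diameter at least $Q^5$.
\end{corollary}
\begin{proof}
Otherwise apply Lemma \ref{l:rank} with $m=4kr$ and $U'=U$, and let $X$ consist of the at most $mQ^5$ columns that are not constant on $U$. The remaining columns have rank at most $1$, a contradiction.
\end{proof}

\subsection{A packing bound}

\begin{lemma}\label{l:pack}
Let $\mu$ be a measure on the columns with $\mu(v)\le1/T$ for all $v$. Every set of rows of $\delta_\mu$-diameter at most $1$ can be partitioned into at most $N$ classes of $\delta_\mu$-diameter at most $2\eps$.
\end{lemma}
\begin{proof}
By considering a maximal $\eps$-separated subset, it suffices to rule out $N$ rows whose $\delta_\mu$-distances all lie in $[\eps,1]$. Given such rows we construct a vector forbidden by Lemma \ref{l:round}. High rank will allow us to adjust degrees one at a time, but only after a preliminary deletion which itself disturbs the degrees. A random deletion will make this disturbance predictable.

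Put $F=1/\eps$ and $m=F^{60}$. Since $N\ge m^{15}$, Lemma \ref{l:rank} gives a set $U_1$ of $m^3$ of our rows. For a function $f$ on the columns we write $f\mu$ for the vector with entries $f(v)\mu(v)$.

\medskip\noindent{\em Step 1: a random deletion.}
Restrict $\mu$ to the columns that are not constant on $U_1$, so that its total mass is at most $m^3$. Fix $i_0\in U_1$ and put $b_i=a_i-a_{i_0}$ for $i\in U_1$. In $L^2(\mu)$ we have $\|b_i\|\le r$, and $\|b_i-b_{i'}\|^2\ge\eps$ for $i\ne i'$. Take an orthonormal basis $(e_s)$ of the span of the $b_i$ and independent standard normal variables $g_s$, and put
$$g=\sum_sg_se_s,\qquad \sigma=\Big(\sum_se_s^2\Big)^{1/2}.$$
Then $\|\sigma\|^2\le m^3$, and $g(v)$ has standard deviation $\sigma(v)$. Let $\tilde g$ be $g$ truncated pointwise to $[-F\sigma,F\sigma]$, so that $\E\|g-\tilde g\|^2\le m^3e^{-F}$. As $|\langle\sigma,b_i\rangle|\le rm^{3/2}$, there is a set $U\subseteq U_1$ of $m$ rows on which $F^2\langle\sigma,b_i\rangle$ has spread at most $1$.

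\medskip\noindent{\em Step 2: adjusting single rows.}
This step is a maximal volume argument in the spirit of restricted invertibility \cite{BT}. Put $\rho=m/F$. By the choice of $U_1$ we can greedily find $T$ disjoint sets of $\rho$ columns, each linearly independent on $U$. Let $\nu$ be the uniform probability measure on their union, and let $\Sigma$ be the Gram matrix of $(a_i)_{i\in U}$ in $L^2(\nu)$. Then $\rho\Sigma$ is an average of matrices $PP^{\top}$, where $P$ is an integer $m\times\rho$ matrix of rank $\rho$. Since $\det P^{\top}P\ge1$, we have $\det(I+e^2PP^{\top})\ge e^{2\rho}$.

Choose $J\subseteq U$ to maximize $D_J=(e^2m)^{|J|}\det\Sigma_J$, where $\Sigma_J$ denotes a principal submatrix. By concavity of $\log\det$,
$$e^{2\rho}\le\det(I+e^2\rho\Sigma)=\sum_{J'\subseteq U}(\rho/m)^{|J'|}D_{J'}\le e^\rho D_J\le e^\rho(e^2mr^2)^{|J|}\;,$$
so $|J|\ge m/F^2$. Let $(f_i)_{i\in J}$ be the basis dual to $(a_i)_{i\in J}$ in their span in $L^2(\nu)$. Thus $A(f_i\nu)$ equals $1$ at $i$ and $0$ elsewhere on $J$. By maximality,
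$$\int f_i^2\,d\nu=(\Sigma_J^{-1})_{ii}=\frac{\det\Sigma_{J\setminus\{i\}}}{\det\Sigma_J}\le8m\;.$$
Hence all entries of $\Sigma_J^{-1}$ are at most $8m$ in absolute value, and $|f_i(v)|\le8rm^2$. Put $\theta=F^{52}$ and $\pi_i=f_i^2\nu/\theta$. The entries of $A\pi_i$ lie in $[0,8rF^8]$, and
\begin{equation}\label{e:dom}
|f_i|\nu\le\theta\nu+\pi_i\;.
\end{equation}

\medskip\noindent{\em Step 3: choosing the rows.}
Put $L=F^{54}$ and $p=F^{-15}$. For $i\in J$ define the deterministic quantity
$$d_i=LF^2\langle\sigma,b_i\rangle+F\theta(A\nu)_i+p\sum_{l\in J}(A\pi_l)_i-\deg(i)/Q\;,$$
which has spread at most $3L$. Let $\omega$ be uniform in $[0,L)$ and independent of $g$, and put
$$t_i=d_i+LF\langle g,b_i\rangle+\omega,\qquad R=\{i\in J:\ t_i\bmod L\in[0,pL)\}\;.$$
Each $i\in J$ lies in $R$ with probability $p$. For $i\ne i'$, the variable $(t_i-t_{i'})/L$ is independent of $t_i\bmod L$ and is normal with variance at least $F$. Its density modulo $1$ is therefore within $e^{-F}$ of $1$, as its Fourier series shows. So the events $i\in R$ and $i'\in R$ have covariance at most $e^{-F}$ in absolute value.

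Consider the nonnegative vector
$$x=LF(F\sigma+\tilde g)\mu+F\theta\nu+\sum_{l\in R}\pi_l\;,$$
and let $y_i=(Ax)_i-\deg(i)/Q$. Up to an additive term that does not depend on $i\in J$, we have $y_i=t_i+E_i+E_i'$, where
$$E_i=\sum_{l\in J}(1_{l\in R}-p)(A\pi_l)_i,\qquad E_i'=LF\langle\tilde g-g,b_i\rangle\;.$$
Here $\E E_i^2\le(8rF^8)^2(pm+m^2e^{-F})\le F^{62}$. Since $pL=F^{39}$, the event $|E_i|>pL$ has probability at most $p/F$. The events $|E_i'|>pL$ and $|\langle g,b_i\rangle|>F$ have probabilities exponentially small in $F$. So in some outcome at least $p|J|/2\ge F^{43}/2$ rows $i\in R$ avoid all three events. Their values $t_i$ have spread at most $3L+2LF^2$, and hence their values $y_i$ are covered by $3F^2$ intervals of length $5F^{39}$. Consequently there is a set $R'\subseteq R$ of $F$ rows whose values $y_i$ are within $1$ of one number $y$.

Finally, put
$$z=Q\Big(x+\sum_{i\in R'}(y-y_i)f_i\nu\Big)\;.$$
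By (\ref{e:dom}), $z\ge0$, and $(Az)_i-\deg(i)=Qy$ for all $i\in R'$. We have $\int\sigma\,d\mu\le m^3$, $\sigma(v)\mu(v)\le m^{3/2}/\sqrt T$ and $\nu(v)\le1/T$. Therefore $\sum z_v\le Qm^{O(1)}\le Q^2$ and $z_v\le Qm^{O(1)}/\sqrt T\le1$. As $F\ge k^3$, this contradicts Lemma \ref{l:round}.
\end{proof}

\subsection{Chains}

We say {\em almost all} for all but a $2^{-\Omega(\ell^3)}$ fraction. This notion survives a union bound over $2^{o(\ell^3)}$ events, and also passing to a subset of relative size $2^{-o(\ell^3)}$.

Put $\eta=\sqrt\eps$. Two nonempty sets $X,Y$ of rows are {\em remote} if for all $x\in X$ and $y\in Y$,
$$\delta(x,y)\ge Q^4\qquad\text{and}\qquad \diam X,\ \diam Y\le8\eta\,\delta(x,y)\;.$$
Given such $x$ and $y$, let $P^+$ and $P^-$ be the sets of columns on which $a_x-a_y$ is positive and negative, respectively. We call them the {\em separating sets}. Since the two row sums differ by at most $Q$, we have $|P^\pm|\ge\delta(x,y)/(3r)\ge T$. The bound on the diameters now gives the following.
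\begin{quote}
$(*)$ If $X'\subseteq X$ and $Y'\subseteq Y$ have at most $2^h$ rows each, then almost all columns of $P^+$, and of $P^-$, are constant on $X'\cup\{x\}$ and constant on $Y'\cup\{y\}$.
\end{quote}

A {\em chain} consists of a set $B$ of rows with $\diam B\ge k^{2k}$, called its {\em base}, and a sequence of rows $i_1,\ldots,i_{2^H}$ in which each $\{i_t\}$ is remote from $B\cup\{i_1,\ldots,i_{t-1}\}$.

\begin{lemma}\label{l:peel}
Let $m\ge1$. Every set $U$ of at least $4^Hm$ rows contains either two remote sets of size $m$, or a chain whose base misses at most $4^Hm$ rows of $U$.
\end{lemma}
\begin{proof}
Let $D=\diam U$, so that $D\ge Q^5$ by Corollary \ref{c:diam}. Lemma \ref{l:pack}, with mass $1/D$ on every column, partitions $U$ into at most $N$ classes of diameter at most $2\eps D$. Take a row $o$ in a largest class, and let $U'$ consist of the rows of $U$ within distance $\eta D$ of $o$.

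If $|U\setminus U'|\ge mN$, then some class has $m$ rows outside $U'$. They are at distance at least $\eta D/2$ from the class of $o$, and we obtain two remote sets of size $m$. Otherwise choose $i\in U$ with $\delta(i,o)\ge D/2$. Then $\{i\}$ is remote from $U'$, and we repeat the argument with $U'$ in place of $U$.

If no remote sets appear in $2^H+k$ steps, then we have lost at most $(2^H+k)mN\le4^Hm/2$ rows, so Corollary \ref{c:diam} applied at every step. Add the chosen rows back to the final set in reverse order. The first makes the diameter at least $Q^4$, and each further one multiplies it by at least $1/(8\eta)\ge k^2$. The final set together with the first $k$ of these rows is the base, and the other $2^H$ rows form the sequence.
\end{proof}

All trees below are complete ordered binary trees, and a {\em branch} is the set of leaves below a node. A set of leaves is a {\em subtree of depth $h$} if, together with the lowest common ancestors of its pairs, it forms a complete binary tree of depth $h$. If $X$ is a set of at least two leaves in a tree of depth at most $H$, then some node has at least $|X|/(2H)$ members of $X$ below each of its children. To see this, walk down from the root, always to the child with more members of $X$, and consider the largest part left behind. We call this {\em splitting} $X$.

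The next lemma and Lemma \ref{l:ladder} follow the scheme of Erd\H{o}s and Hajnal \cite{EH} for finding large homogeneous sets, with a packing bound playing the same role as in \cite{FPS}.

\begin{lemma}\label{l:tree}
Let the leaves of a tree of depth $H$ be distinct rows. For each leaf $i$ let $\mu_i$ be a probability measure on the columns with $\mu_i(v)\le1/T$ for all $v$. Then there is a subtree of depth $h$, with the same root, such that for each of its leaves $i$, $\mu_i$-almost all columns are constant on every branch of the subtree not containing $i$.
\end{lemma}
\begin{proof}
For $t=0,\ldots,h$ we construct sets $X_\sigma$ of at least $2^H(4HN)^{-t}$ leaves, indexed by the words $\sigma\in\{0,1\}^t$, and a row $o_\sigma\in X_\sigma$ in each. We start with the set of all leaves. For distinct $\sigma,\sigma'\in\{0,1\}^t$, let $\tau$ be the shortest prefix of $\sigma'$ that is not a prefix of $\sigma$. Let $e(\sigma,\sigma')$ be the average of $\delta_{\mu_i}(i',o_\tau)$ over $i\in X_\sigma$ and $i'\in X_{\sigma'}$, and let $E_t$ be the sum of all these averages.

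For the next step, split each $X_\sigma$ into a left part $Y_{\sigma0}$ and a right part $Y_{\sigma1}$, using the root when $t=0$. Partition each part by Lemma \ref{l:pack}, taking for $\mu$ the average of the $\mu_i$ over the other part. In each part, the classes of relative size at least $1/(2N)$ cover at least half of the rows. Choose one of these classes with probability proportional to its size, independently for all parts. This defines $X_{\sigma0}$ and $X_{\sigma1}$, and we pick $o_{\sigma0}$ and $o_{\sigma1}$ in them arbitrarily.

A uniform element of $X_{\sigma0}$ equals any given row with probability at most $2/|Y_{\sigma0}|\le4H/|X_\sigma|$, and similarly for $X_{\sigma1}$. So each old term $e(\sigma,\sigma')$ gives rise to four terms, each with expectation at most $(4H)^2e(\sigma,\sigma')$. Each of the new terms $e(\sigma0,\sigma1)$ and $e(\sigma1,\sigma0)$ has expectation at most $4\eps$. We can therefore ensure that $E_{t+1}\le64H^2E_t+2^{t+3}\eps$, which gives $E_h\le2^{O(h\log H)}\eps=2^{-\Omega(\ell^3)}$.

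Finally choose one row from each $X_\sigma$, $\sigma\in\{0,1\}^h$, so that the sum of the corresponding quantities $\delta_{\mu_i}(i',o_\tau)$ is at most $E_h$. For a chosen row $i$, all leaves $i'$ in a branch not containing $i$ have the same $\tau$, and the lemma follows.
\end{proof}

\begin{lemma}\label{l:chain}
Every set of at least $4^{H^2}$ rows contains a chain.
\end{lemma}
\begin{proof}
Otherwise, repeated use of Lemma \ref{l:peel} gives a tree of depth $H$ whose nodes are sets of rows, the two children of each node being remote subsets of it. Keep one row from each leaf. For every internal node fix separating sets for its two children. Let $\mu_i$ be the average of the uniform measures on the $2H$ separating sets belonging to the ancestors of $i$, and take the subtree given by Lemma \ref{l:tree}.

Consider an internal node of the subtree. By $(*)$ and Lemma \ref{l:tree}, almost all columns in each of its separating sets are constant on the branch of each of its two children, take different values on these two branches, and are constant on every other branch at the level of the node. The difference is positive for one separating set and negative for the other.

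We now delete columns fractionally, working level by level from the bottom. Suppose that the degrees are already constant on the branch of each child of each node at the current level, and that their spread over the whole subtree is $D$. For each node at this level, distribute a total weight of at most $D$ evenly over its columns of the appropriate sign, so as to cancel the difference between its two children. These operations do not interfere with each other, and the new spread is at most $(1+r2^h)D$. At the end all $2^h\ge k^3$ degrees are equal. The total weight used is $Q2^{O(h^2)}\le Q^2$. Each portion is distributed over at least $T/2$ columns, so no column receives more than $1$. This contradicts Lemma \ref{l:round}.
\end{proof}

\subsection{Ladders}

Consider a chain and fix a row $o$ in its base. For a row $i$ of its sequence, let $P_i^\pm$ be the separating sets of the pair $(i,o)$, so that $|P_i^\pm|\ge k^{2k}/(3r)$. Let $\mu_i$ be the average of the uniform measures on $P_i^+$ and $P_i^-$. A subsequence $I$ of the chain is {\em tame} if its rows, in order, are the leaves of a tree of depth $h-1$, and for each $i\in I$, $\mu_i$-almost all columns are constant on every branch not containing $i$. By Lemma \ref{l:tree}, every chain has a tame subsequence.

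\begin{lemma}\label{l:ladder}
Let $I$ be tame and let $o'$ be any row. There are a subsequence $u_1,\ldots,u_{k^2}$ of $I$, weights $\gamma^\pm,\beta^\pm,\alpha^\pm,\lambda^\pm$ with $\beta^+>\gamma^+$ and $\beta^-<\gamma^-$, and sets $V_t^\pm\subseteq P_{u_t}^\pm$ of relative size $2^{-O(h)}$, such that every column of $V_t^\pm$ has weight
$$\gamma^\pm\text{ to }o,u_1,\ldots,u_{t-1},\qquad\beta^\pm\text{ to }u_t,\qquad\alpha^\pm\text{ to }u_{t+1},\ldots,u_{k^2},\qquad\lambda^\pm\text{ to }o'\;.$$
\end{lemma}
\begin{proof}
Let $i\in I$. Almost all columns of $P_i^\pm$ are constant on each of the $h-1$ maximal branches not containing $i$. By $(*)$, almost all are also constant on the set formed by $o$ and the rows of $I$ before $i$. So for each sign we can retain a $2^{-O(h)}$ fraction of $P_i^\pm$, consisting of columns that have these properties and agree with each other on $I\cup\{o,o'\}$. Color a pair $i<i'$ of rows of $I$ by the weights to $o,o',i,i'$ of the retained columns of $P_i^+$ and of $P_i^-$. There are at most $(r+1)^8$ colors. It suffices to find a monochromatic set of $k^2+1$ rows and to drop its last row.

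For nonempty $X\subseteq I$ and a color $c$, let $v_c(X)$ be the largest integer $j$ such that $X$ has a subset of size $2^j$ all of whose pairs have color $c$. Put $s=2H(r+1)^8$. We show by induction that $|X|\ge s^t$ implies $\sum_cv_c(X)\ge t$. For $t\ge1$, split $X$ into a left part $X_0$ and a right part $X_1$. The color of a pair in $X_0\times X_1$ depends only on its first row. After shrinking $X_0$, all such pairs have one color $c$, and both parts still have at least $s^{t-1}$ rows. If the vectors $v(X_0)$ and $v(X_1)$ differ, then their coordinatewise maximum has sum at least $t$. If they are equal, then $v_c(X)>v_c(X_0)$. This completes the induction.

For $X=I$ we obtain a color with $v_c(I)=\Omega(\ell^2/\log\ell)$, which exceeds $2\ell$.
\end{proof}

We call the outcome of Lemma \ref{l:ladder} a {\em ladder}. Each $V_t^\pm$ has at least $k^{3k/2}$ columns. In the arguments below we can therefore always choose the columns to be deleted so that they are distinct and avoid any prescribed set of $2^k$ vertices.

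\begin{lemma}\label{l:steep}
In every ladder, one of the triples $(\gamma^\pm,\beta^\pm,\alpha^\pm)$ is steep.
\end{lemma}
\begin{proof}
If a triple with $\beta\ne\gamma$ is not steep, then $|\beta-\alpha|/|\beta-\gamma|\le\max\{r-1,r/2\}=r-1$. Suppose that this holds for both signs. Let $d\le r$ be the greatest common divisor of the four numbers $\beta^\pm-\gamma^\pm$ and $\alpha^\pm-\gamma^\pm$. Passing to a subsequence, we may assume that the ladder consists of rows $u_1,\ldots,u_{2k}$ whose degrees are congruent modulo $d$. They remain congruent when columns of the ladder are deleted.

For $s=2,\ldots,k$ in turn, we make the current value of $\deg(u_{2s})-\deg(u_2)$ zero. Let $x_s$ be this value at the start of step $s$. We use only columns of $V_{2s-1}^\pm$ and $V_{2s}^\pm$. They preserve the earlier equalities, and they change the value by $\gamma^\pm-\alpha^\pm$ and $\gamma^\pm-\beta^\pm$, respectively. As $d$ divides $x_s$, deleting $O(1)$ of them makes the value divisible by $r!$. We then cancel it with at most $|x_s|+O(1)$ columns from one of the sets $V_{2s}^\pm$.

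Before step $s$, the rows $u_{2s}$ and $u_{2s+2}$ had lost equal amounts of degree. Hence, for the sign used,
$$x_{s+1}=\frac{\beta^\pm-\alpha^\pm}{\beta^\pm-\gamma^\pm}\,x_s+O(Q)\;.$$
So we delete $O(k^2Q(r-1)^k)\le r^{k-1}$ columns in total. They can be chosen outside $Z$, contrary to our assumption that (i) fails.
\end{proof}

A steep pattern can still be used to equate degrees, at a factor of $r$ per vertex. The next lemma holds in any weighted graph with $r\ge2$.

\begin{lemma}\label{l:climb}
Let $u_0,\ldots,u_{2t}$ be distinct vertices and let $e$ be an integer with $|\deg(u_s)-\deg(u_0)-e|\le D$ for $1\le s\le2t$. Let $(\gamma,\beta,\alpha)$ be steep. For $1\le s\le2t$ let $V_s$ be a set of at least $r^t(D+r)$ further vertices, each having weight $\gamma$ to $u_0,\ldots,u_{s-1}$, weight $\beta$ to $u_s$, and weight $\alpha$ to $u_{s+1},\ldots,u_{2t}$. Then by deleting at most $(D+r)(r^t-1)/(r-1)$ vertices of $\bigcup V_s$ we can achieve $\deg(u_{2s})=\deg(u_0)+e$ for $1\le s\le t$.
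\end{lemma}
\begin{proof}
Call $\deg(u_s)-\deg(u_0)-e$ the offset of $u_s$. Suppose that the triple is $(r-1,r,0)$; for the other triple all signs are reversed. Deleting a vertex of $V_s$ leaves the earlier offsets unchanged, lowers the offset of $u_s$ by $1$, and raises the later offsets by $r-1$.

Treat $u_2,u_4,\ldots$ in turn. If the offset $x$ of $u_{2s}$ is negative, bring it into $[0,r-1)$ using $V_{2s-1}$. Then reduce it to zero using $V_{2s}$. This takes at most $|x|+r$ deletions. If $D'$ bounds the absolute offsets of the untreated vertices, then after this step they are bounded by $D'+(r-1)(D'+r)$. So $D'+r$ is multiplied by at most $r$, and step $s$ takes at most $r^{s-1}(D+r)$ deletions.
\end{proof}

\begin{lemma}\label{l:two}
There are no two remote sets of $4^{H^2}$ rows each.
\end{lemma}
\begin{proof}
Suppose that $X$ and $Y$ are such sets. By Lemma \ref{l:chain} each contains a chain. Take half of the sequence of each chain, and let these be the left and right halves of the leaves of a tree of depth $H$. Lemma \ref{l:tree} gives tame subsequences $I\subseteq X$ and $I'\subseteq Y$ such that for each row $i$ in either of them, $\mu_i$-almost all columns are constant on the other.

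Apply Lemma \ref{l:ladder} to each of $I$ and $I'$, with $o'$ a row of the other. In each ladder keep only a steep sign, and only the columns that are constant on the other ladder. Let $u$ and $u'$ be the first rows of the two ladders. We will not use the column sets belonging to $u$ and $u'$. All the other columns of the first ladder change $\deg(u)-\deg(u')$ by one and the same amount, and the same is true for the second ladder.

Put $t=\lceil k/2\rceil$, and choose $0\le e<r!$ with $\deg(u)+e\equiv\deg(u')\pmod{r!}$. By Lemma \ref{l:climb}, $O(Qr^t)$ deletions give $t$ rows of the first ladder the degree $\deg(u)+e$ and $t$ rows of the second the degree $\deg(u')$. The two applications of the lemma do not interfere. By deleting fewer than $r!$ further columns from the last column set of each ladder, we make the number of deletions from each ladder a multiple of $r!$. The equalities are preserved, and the two common degrees now differ by a multiple of $r!$ which is $O(Qr^t)$.

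Take the separating set of $X$ and $Y$ with the appropriate sign. It has at least $k^{2k}/(3r)$ columns, and by $(*)$ almost all of them are constant on each of our two sets of $t$ rows. Among these, at least a $1/r$ fraction reduce the remaining difference by the same amount, which lies in $\{1,\ldots,r\}$. Deleting $O(Qr^t)$ of them makes all $2t$ degrees equal. We have used at most $r^{k-1}$ columns, and they can be chosen outside $Z$. This contradicts the failure of (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:3}]
By Lemmas \ref{l:peel} and \ref{l:two}, $W$ contains a chain whose base $B$ misses at most $4^{H^2+H}\le M/k$ rows. Take a ladder in this chain, and by Lemma \ref{l:steep} a sign whose triple $(\gamma,\beta,\alpha)$ is steep. Let $K_0\subseteq B$ have at most $k$ rows. By $(*)$, almost all columns in each $V_t^\pm$ of this sign are constant on $K_0\cup\{o\}$, and so have weight $\gamma$ to $K_0$. Hence (ii) holds.
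\end{proof}

\section{Proof of the upper bound in Theorem \ref{t:1}}\label{s:t1}

Call a set of $M_k$ vertices a {\em $k$-window} if its degrees have spread at most $(2+1/k)rM_k$. Define the {\em shift} of a solution $(K,S)$ in $G$ as
$$\min_{i\in K}\ \max_{u\in V(G)}|w(u,S)-w(i,S)|\;,$$
and note that it is at most $r|S|$. Let $c_k\ge1$ be the least number with the following property: for every $k$-window $W$ in any weighted graph and every set $Z$ of at most $2^k$ vertices, there is a $k$-solution $(K,S)$ with $K\subseteq W$, with size and shift at most $c_kr^k$, and with $|S\cap Z|\le2^{\ell^{18}}$.

\begin{lemma}\label{l:bounded}
There is $k_0=k_0(r)$ such that the numbers $c_k$, $k\ge k_0$, exist and are bounded.
\end{lemma}
\begin{proof}
Apply Theorem \ref{t:3} to $W$. In case (i) the required solution exists with the constant $1$, so consider case (ii). Taking $K_0=\{u_0\}$ for any $u_0\in B$, and applying Lemma \ref{l:climb} with $e=0$, $D=Q$ and $t=k-1$ and with sets $V_s$ disjoint from $Z$, we see that $c_k\le2Q_k$ for all $k\ge k_0$, say.

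Now let $k\ge k_1$, where $k_1$ is large in terms of $k_0$, and put $j=\ell^{17}$. We claim that
\begin{equation}\label{e:rec}
c_k\le c_j+1/j\;.
\end{equation}
Again only case (ii) matters. Sort $B$ by degree and cut it into at least $(1-2/k)M_k/M_j$ consecutive groups of size $M_j$. In one of the groups the degrees have spread at most $(2+1/k)rM_j/(1-2/k)\le(2+1/j)rM_j$, so this group is a $j$-window. Apply the definition of $c_j$ to it and to the set $\{u_1,\ldots,u_{k^2}\}$, whose size is at most $2^j$. We obtain a $j$-solution $(K_0,S_0)$ with $K_0\subseteq B$, whose size and shift are at most $c_jr^j\le2^{\ell^{18}}$. Moreover, $S_0$ contains at most $2^{\lceil\log_2j\rceil^{18}}\le k$ of the vertices $u_t$.

Let $u_0\in K_0$ attain the minimum in the definition of the shift. In $G-S_0$, the degrees of the surviving vertices $u_t$ are within $D=c_jr^j+Q$ of the degree of $u_0$. Apply Lemma \ref{l:climb} in $G-S_0$ to $u_0$ and $2(k-j)$ of these vertices, with $e=0$. For the sets $V_s$ use the vertices provided by (ii) for $K_0$, excluding those in $Z\cup S_0$. This leaves at least $k^k/2$ vertices in each set, which is enough. The deleted vertices all have weight $\gamma$ to $K_0$, so the result is a $k$-solution $(K,S)$ with $|S\cap Z|\le|S_0|\le2^{\ell^{18}}$.

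As $\gamma\in\{1,r-1\}$, each newly deleted vertex changes each difference $w(u,S)-w(u_0,S)$ by at most $r-1$. So both the size and the shift of $(K,S)$ are at most
$$c_jr^j+(D+r)(r^{k-j}-1)\le\Big(c_j+\frac{Q+r}{r^j}\Big)r^k\le\Big(c_j+\frac1j\Big)r^k\;.$$
This proves (\ref{e:rec}). Iterate it until the index falls into $[k_0,k_1)$. The index at least halves at each step, so the terms $1/j$ add up to at most $2$. Thus $c_k\le2Q_{k_1}+2$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{t:1}]
Let $k\ge k_0$ and let $G$ have $n\ge M_k$ vertices. Sorting them by degree gives at least $n/(2M_k)$ consecutive groups of size $M_k$. All degrees lie in $[0,rn]$, so one of the groups is a $k$-window, and $G$ has a $k$-solution of size at most $c_kr^k$. If $n<M_k$ we may delete all the vertices. Hence $C(k,r)\le\max\{M_k,c_kr^k\}=O(r^k)$. Smaller values of $k$ are covered because $C(k,r)$ is nondecreasing in $k$.
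\end{proof}

We note that Lemmas \ref{l:inside}--\ref{l:ladder} use only (\ref{e:hard}), and are valid for $r=1$. In that case the ratio $|\beta-\alpha|/|\beta-\gamma|$ is at most $1$, so the procedure in the proof of Lemma \ref{l:steep} deletes $O(k^2Q)$ columns, contradicting (\ref{e:hard}). Thus $C(k)\le Q^{10}$, and exponential growth occurs precisely when $r\ge2$.

\section{Lower bounds for $C(k,r)$ and $C(k)$}\label{s:lower}

As in \cite{CSY}, our graphs consist of blocks whose degrees are far apart. The new feature is that we prescribe how every vertex is joined to every block. Let $a\ge2$ be even, let $q=aq'+1$, and define the {\em level} of $i\in[q]$ as $p(i)=\lceil i/a\rceil$. Let $\tau_b$ be the indicator vector of $\{i:p(i)\le b\}$. In sums of vectors below, repetitions are allowed.

\begin{lemma}\label{l:gadget}
Let $\mathcal A\subseteq\{0,\ldots,r\}^q$ contain all constant vectors and all $\tau_b$, and suppose that some sum of members of $\mathcal A$ differs from $p$ by a constant vector. Let $q>2r(t+k)$, and suppose that no sum of at most $t$ members of $\mathcal A$ differs from $\frac a2p$ by a constant on $k$ coordinates. Then $C(k,r)>t$ if $r\ge2$, and $C(2k)>t$ if $r=1$.
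\end{lemma}
\begin{proof}
As $q$ is odd, there is $u\ge1$ such that $q$ divides $4u+1$. Take $v_1,\ldots,v_s\in\mathcal A$ whose sum differs from $\frac{a(4u+1)}{2q}p$ by a constant, and put $n=10(s+u)$. The graph has blocks $X_1,\ldots,X_n$ and $Y_1,\ldots,Y_n$, each a copy of $[q]$. With block indices taken modulo $n$, join $i\in X_b$ to $i'\in X_{b+d}$
\begin{itemize}
\item with weight $v_d(i)$, if $1\le d\le s$;
\item with weight $1$, if $s<d\le s+u$ and $p(i)+p(i')\le q'+1$.
\end{itemize}
Do the same for the blocks $Y_b$. At this point, up to a common constant, vertex $i$ of any block has degree
$$\tfrac a2(4u+1)p(i)-2ua\,p(i)=\tfrac a2p(i)\;,$$
and this has spread less than $q/2$. Next join $X_b$ completely to $Y_{b'}$ with weight $1$ whenever $b+b'>n$. This adds $bq$ to the degrees in $X_b$ and in $Y_b$. If $r\ge2$, also join any two $Y$-blocks at cyclic distance more than $s+u$ completely with weight $2$. This adds the same amount, at least $nq$, to the degrees in all $Y$-blocks. All other weights are $0$.

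Degrees in different blocks now differ by more than $q/2>rt$, except for the pairs $X_b,Y_b$ when $r=1$. Suppose that at most $t$ deletions create $k$ equal degrees, or $2k$ equal degrees when $r=1$. Then $k$ of them lie in one block. But the weights from any vertex to any block form a member of $\mathcal A$, so this contradicts the hypothesis. The graph has more than $t+2k$ vertices, and the lemma follows.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{t:1}]
Take $a=2$ and $q$ large. Let $\mathcal A$ consist of all nonincreasing vectors and the vectors
$$s_j=(r,\ldots,r,0,1,\ldots,1),\qquad j\in[q],$$
where the $0$ is in position $j$. The vector $\sum x_js_j$ increases by $x_i-rx_{i+1}$ from position $i$ to position $i+1$. So it differs from $p$ by a constant if we set $x_q=0$ and $x_i=rx_{i+1}+p(i+1)-p(i)$.

Given coordinates $i_1<\cdots<i_k$, put $\lambda_l=(r^l-1)/(r-1)$ and
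$$\phi(y)=\sum_{l=1}^{k-1}\lambda_l\big(y(i_{l+1})-y(i_l)\big)\;.$$
For $l<k$ we have $\phi(s_{i_l})=\lambda_l-r\lambda_{l-1}=1$. Every other member of $\mathcal A$ is nonincreasing on these coordinates, and so has $\phi\le0$. On the other hand $p(i_k)>p(i_{k-2})$, so $\phi(p)\ge\lambda_{k-2}\ge r^{k-3}$. Since $\phi$ vanishes on constants, Lemma \ref{l:gadget} applies with $t=r^{k-3}-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:2}]
Let $k$ be large, let $a$ be the largest even integer not exceeding $k/(20\log_2k)$, and let $q$ be large. A {\em class} is a residue class modulo $a$ in $[q]$. Let $\mathcal A$ consist of the constant vectors, the $\tau_b$, the indicators of the classes, and the vectors
$$s_j=\tau_{p(j)}-1_{\{i:\ i<j,\ i\equiv j\ (\mathrm{mod}\ a)\}},\qquad j\in[q]\;.$$
Put $x_j=0$ on level $1$ and $x_{j+a}=1+\sum_{p(l)=p(j)}x_l$. Then $\sum x_js_j-p$ is constant on each class, and adding class indicators makes it constant. So the first hypothesis of Lemma \ref{l:gadget} holds.

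Now suppose that a sum of $t\le k^3$ members of $\mathcal A$ differs from $\frac a2p$ by a constant on a set $K$ of size $k$. From now on let $x_j$ denote the multiplicity of $s_j$ in this sum, let $y(i)$ be the multiplicity of the indicator of the class of $i$, and put
$$\phi(i)=y(i)-\sum_{j>i,\ j\equiv i\ (\mathrm{mod}\ a)}x_j\;.$$
The sum equals $\phi(i)+f(p(i))$ for a function $f$ with $f(b)-f(b+1)\ge\sum_{p(l)=b}x_l$. Hence on $K$ we have $\phi(i)=g(p(i))$, for a function $g$ satisfying
$$g(b+1)-g(b)\ge\frac a2+\sum_{p(l)=b}x_l\;.$$
Let $i<i'$ be elements of $K$ in the same class. Compare $\phi(i')-\phi(i)$ with $g(p(i'))-g(p(i))$, and cancel the terms $x_j$ with $j$ in this class and $i<j<i'$. This gives
\begin{equation}\label{e:grow}
x_{i'}\ge\frac a2+\sum_{p(l)=p(i)}x_l\;.
\end{equation}

Divide $K$ into at most $4\log_2k$ groups, according to whether $x_i=0$ or $2^s\le x_i<2^{s+1}$. Within a group, at most $a$ elements are the last of their class. By (\ref{e:grow}), any other element is the only member of the group on its level. So any $a$ levels contain at most $8a\log_2k\le k/2$ elements of $K$. Since $|g|<a^2/4$ on at most $a$ levels, at least $k/2$ elements $i\in K$ have $|\phi(i)|\ge a^2/4$.

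Consider a class containing $v\ge1$ of these elements, and count the summands that are either its indicator or a vector $s_j$ with $j$ in the class. By the definition of $\phi$ there are at least $a^2/4$ of them, and by (\ref{e:grow}) there are at least $av(v-1)/4$. The larger of these two numbers is at least $a^{3/2}v/8$. Summing over the classes gives $t\ge a^{3/2}k/16$. By Lemma \ref{l:gadget}, $C(2k)=\Omega(k^{5/2}/\log^{3/2}k)$, and the theorem follows by monotonicity.
\end{proof}

\end{document}
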